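\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\htens}{\mathbin{\overline{\otimes}}}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Real}{Re}

\title{On the higher continuous $L^2$-cohomology of finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the continuous $L^2$-cohomology of every II$_1$-factor vanishes in all positive degrees. Continuity refers to the projective tensor norm on the Connes--Shlyakhtenko chain complex and to the measure topology on the coefficients. This extends the theorems of Alekseev and of Popa and Vaes, which concern degree one. We also show that every unital $C^*$-algebra has trivial bounded Hochschild cohomology in positive degrees with coefficients in any Hilbert bimodule.
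\end{abstract}
\maketitle

\section{Introduction}

Connes and Shlyakhtenko \cite{CS} defined the $L^2$-Betti numbers of a tracial von Neumann algebra $M$ through its Hochschild homology with coefficients in $N=M\htens M^\op$. Thom \cite{Thom} showed that they can also be read off from the Hochschild cohomology with coefficients in the algebra $\U$ of operators affiliated with $N$. These groups ignore the topology of $M$. In degree one, Thom therefore proposed to keep only the derivations $M\to\U$ which are continuous from the norm topology to the measure topology.

This first continuous $L^2$-cohomology is now understood. After partial results in \cite{Thom,AK}, Alekseev \cite{Al} proved that it vanishes for free group factors, and Popa and Vaes \cite{PV} proved that it vanishes for all finite von Neumann algebras. Some continuity is needed: Huang, Kudaybergenov, Sukochev and Yan \cite{HKSY} recently showed that the algebraic first $L^2$-Betti number of a free group factor is infinite.

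These results leave open whether continuous $L^2$-cohomology can be nonzero in higher degrees, and we know of no earlier answer for a free group factor in any degree $n\geqslant2$. The closest result is the solution of the Kadison--Ringrose conjecture by OpenAI \cite{OAI}, which says that bounded cocycles $M^n\to M$ have bounded primitives. Its proof rests on a Liouville theorem for maps which are bounded in the operator norm, and it does not treat Hilbert space or unbounded coefficients.

Here we prove vanishing in all degrees. Let $A\subset M$ be a unital $C^*$-subalgebra, for instance $M$ itself. The $L^2$-homology of $A$ is computed by the complex $N\odot A^{\odot n}$, and a cochain is an $N$-linear map from this space to $\U$. We give the chains their projective tensor norm and keep the cochains which are continuous into the measure topology. Our main result, Theorem \ref{thm:main}, is that the resulting groups satisfy
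\[
 H^n_c(A,\U)=0\qquad\text{for all } n\geqslant1.
\]
In degree one we show that the cocycles of this complex are exactly the derivations considered by Thom, so the theorem contains that of \cite{Al} and, for tracial algebras, that of \cite{PV}. For $n\geqslant 2$ our continuity condition holds for every bounded multilinear map into $L^1(N)$, and it implies joint continuity in measure. We make no claim about cocycles of degree $n\geqslant2$ which are only assumed to be jointly continuous. On the way we prove that $H^n_b(A,\mathcal H)=0$ for all $n\geqslant1$, every unital $C^*$-algebra $A$ and every Hilbert $A$-bimodule $\mathcal H$ (Theorem \ref{thm:banach}).

The proof has three steps. First, a factorization argument in the manner of Maurey \cite{Mau} reduces the problem to cocycles with values in $L^1(N)$. Next, we show that a cocycle is trivial as soon as its matrix amplification is constant, up to elementary terms, on the alternating tuples $(u,u^*,u,\dots)$ of unitaries. Finally, we arrange this by replacing $u$ with a long random word in which $u$ occupies a random position. A bounded function of the word cannot depend much on every one of its letters; for Hilbert spaces this is an orthogonality estimate, and for $L^1(N)$ it follows after a truncation. Degree one is handled by a separate martingale argument, which needs only boundedness in measure on a group of unitaries. No free probability is used.

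Evaluating a cocycle on a long word, so that each position contributes, is the idea of \cite{Al,PV}. Averaging Hochschild cochains along a random walk on the unitary group is the method of \cite{OAI}, where the walk acts on one side of one variable. The use of two-sided walks is modelled on the double ergodicity theorems of Kaimanovich \cite{Kai} and of Das and Peterson \cite{DP}.

\section{Preparatory results}

\subsection{Notation}
Throughout, $M$ is a von Neumann algebra with a faithful normal tracial state; no separability is assumed. We put $N=M\htens M^\op$, write $\tau$ for its trace and $\U$ for its algebra of affiliated operators. With the measure topology, $\U$ is a complete metrizable topological algebra \cite{Nel}. A set $K\subset\U$ is \emph{bounded in measure} if for every $\eps>0$ there is a $\lambda$ such that $\tau(\one_{(\lambda,\infty)}(|\xi|))\leqslant\eps$ for all $\xi\in K$. Equivalently, for every $\eps>0$ there is a $\lambda$ such that each $\xi\in K$ admits a projection $q$ with $\tau(q)\geqslant1-\eps$ and $\norm{\xi q}\leqslant\lambda$. This is the usual notion of boundedness in the topological vector space $\U$.

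The spaces $\U$ and $L^p(N)$ are $M$-bimodules via
\[
 x\cdot\xi\cdot y=(x\otimes y^\op)\xi .
\]
Right multiplication by elements of $N$, written without a dot, commutes with both actions. A \emph{Hilbert bimodule} over a unital $C^*$-algebra $A$ is a Hilbert space with commuting unital $*$-representations of $A$ and $A^\op$. The unitary group of $A$ is $\mathrm U(A)$, and $\odot$ is the algebraic tensor product.

Let $\X$ be a unital $A$-bimodule. An $n$-cochain is an $n$-linear map $A^n\to\X$, and a $0$-cochain is an element of $\X$. For an $(n-1)$-cochain $\psi$ put
\begin{align*}
 (d^0\psi)(x_1,\dots,x_n)&=x_1\cdot\psi(x_2,\dots,x_n),\\
 (d^i\psi)(x_1,\dots,x_n)&=\psi(x_1,\dots,x_ix_{i+1},\dots,x_n),\qquad 0<i<n,\\
 (d^n\psi)(x_1,\dots,x_n)&=\psi(x_1,\dots,x_{n-1})\cdot x_n .
\end{align*}
The Hochschild differential is $\partial=\sum_i(-1)^id^i$. If $\X$ is a Banach bimodule, $C^n_b(A,\X)$ denotes the space of bounded $n$-cochains and $H^n_b(A,\X)$ the corresponding cohomology. Coboundaries are never replaced by their closure.

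\subsection{Continuous $L^2$-cohomology in higher degrees}
Let $A\subset M$ be a unital $C^*$-subalgebra.

\begin{Def}\label{def:cont}
A cochain $\varphi\colon A^n\to\U$ is \emph{projectively continuous} if the map
\[
 N\odot A^{\odot n}\to\U,\qquad a\otimes x_1\otimes\dots\otimes x_n\mapsto a\,\varphi(x_1,\dots,x_n),
\]
is continuous from the projective tensor norm to the measure topology.
\end{Def}

For coefficients in a Banach $N$-module, the analogous condition is just boundedness of $\varphi$. The next lemma describes it for $\U$.

\begin{Lemma}\label{lem:factor}
A cochain $\varphi\colon A^n\to\U$ is projectively continuous if and only if there are projections $q\in N$ of trace arbitrarily close to $1$ such that $\varphi q\in C^n_b(A,L^1(N))$.
\end{Lemma}
\begin{proof}
Let $K$ be the set of finite sums $\sum_ja_j\varphi(x_{j1},\dots,x_{jn})$ with $a_j\in N$ and $\sum_j\norm{a_j}\norm{x_{j1}}\cdots\norm{x_{jn}}\leqslant1$. Projective continuity means that $K$ is bounded in measure. If $\varphi q\in C^n_b(A,L^1(N))$, then $Kq$ is bounded in $L^1(N)$, hence in measure. If this holds for projections $q$ of trace arbitrarily close to $1$, then $K$ is bounded in measure.

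Conversely, let $K$ be bounded in measure and fix $\eps>0$. The set $K_0=K\cap N$ is convex and stable under left multiplication by contractions. The set
\[
 D=\{a\in N\mid 0\leqslant a\leqslant1,\ \tau(a)\geqslant1-\eps\}
\]
is convex and $\sigma$-weakly compact. There is a $\lambda$ such that $\min_{a\in D}\Real\tau(\xi a)\leqslant\lambda$ for every $\xi\in K_0$. The function $\Real\tau(\xi a)$ is affine in each variable and continuous in $a$, so the minimax theorem \cite{Fan} allows us to exchange $\sup_{\xi\in K_0}$ and $\min_{a\in D}$. We obtain one $a\in D$ with $\Real\tau(\xi a)\leqslant\lambda$ for all $\xi\in K_0$. Applying this to $v^*\xi$, where $\xi a=v|\xi a|$, gives $\norm{\xi a}_1\leqslant\lambda$.

Put $q=\one_{[1/2,1]}(a)$. Then $1-q\leqslant2(1-a)$ and $q=ab$ with $\norm b\leqslant2$. Thus $\tau(q)\geqslant1-2\eps$ and $\norm{\xi q}_1\leqslant2\lambda$ for $\xi\in K_0$. An arbitrary $\xi\in K$ is the limit in measure of the elements $\one_{[0,j]}(|\xi^*|)\xi\in K_0$. Since $\norm{\cdot}_1$ is lower semicontinuous in measure \cite[Theorem 3.5]{FK}, the same bound holds for $\xi$.
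\end{proof}

By the lemma, the projectively continuous cochains form a subcomplex of the Hochschild complex, and it contains all $0$-cochains. We denote its cohomology by $H^n_c(A,\U)$. Theorem \ref{thm:main} will show that for $n=1$ this agrees with the notation of \cite{AK,Al}.

\subsection{Reducible cochains}
In this subsection and the next, $A$ is any unital $C^*$-algebra, $\X$ is a unital Banach $A$-bimodule, and $n\geqslant1$. We call a bounded $n$-cochain \emph{reducible} if it has the form $\sum_{i=0}^nd^i\psi_i$ with bounded $(n-1)$-cochains $\psi_i$. Unlike in a coboundary, the $\psi_i$ need not be related to each other. The following is a form of the normalization theorem for cosimplicial groups (cf. \cite[Section 8.3]{Wei}).

\begin{Lemma}\label{lem:reducible}
A reducible cocycle is the coboundary of a bounded cochain.
\end{Lemma}
\begin{proof}
For $-1\leqslant j\leqslant n$ let $D_j=\sum_{0\leqslant i\leqslant j}d^iC_b^{n-1}(A,\X)$, so that $D_{-1}=0$. It suffices to show that a cocycle $\varphi\in D_j$, $j\geqslant0$, is cohomologous to a cocycle in $D_{j-1}$. Write $\varphi=d^j\psi+\rho$ with $\rho\in D_{j-1}$. If $j=n$, then $\varphi-(-1)^n\partial\psi\in D_{n-1}$.

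Let $j<n$, and let $s^j$ be the operation of inserting the argument $1$ after the first $j$ arguments of a cochain. Then
\[
 s^jd^i=\begin{cases}d^is^{j-1},&i<j,\\ \mathrm{id},&i=j,\ j+1,\\ d^{i-1}s^j,&i>j+1,\end{cases}
 \qquad\text{and}\qquad d^jd^i=d^id^{j-1}\quad(i<j).
\]
The first set of identities gives
\[
 \partial s^j\varphi=\partial s^j\varphi+s^j\partial\varphi\equiv(-1)^jd^js^j\varphi\pmod{D_{j-1}}.
\]
Moreover, $d^js^jd^j=d^j$, and $d^js^jd^i=d^id^{j-1}s^{j-1}$ for $i<j$. Hence $d^js^j\varphi\equiv\varphi$ modulo $D_{j-1}$, and $\varphi-(-1)^j\partial s^j\varphi\in D_{j-1}$.
\end{proof}

For an $n$-cochain $\varphi$ and a tuple $g=(g_0,\dots,g_n)$ of unitaries we set
\[
 \varphi^g(x_1,\dots,x_n)=g_0\cdot\varphi(g_0^*x_1g_1,\ g_1^*x_2g_2,\ \dots,\ g_{n-1}^*x_ng_n)\cdot g_n^* .
\]

\begin{Lemma}\label{lem:twist}
Suppose that both actions on $\X$ are contractive, and let $\varphi\in C^n_b(A,\X)$ be a cocycle. Then $\varphi^g=\varphi+\sum_{i=0}^nd^i\psi_i^g$ with $\norm{\psi^g_i}\leqslant n\norm\varphi$.
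\end{Lemma}
\begin{proof}
Put $x_i'=g_{i-1}^*x_ig_i$. Define $\varphi_0=\varphi^g$, $\varphi_{n+1}=\varphi$ and
\[
 \varphi_j(x_1,\dots,x_n)=\varphi(x_1,\dots,x_{j-1},x_jg_j,x'_{j+1},\dots,x'_n)\cdot g_n^*,\qquad1\leqslant j\leqslant n.
\]
For $0\leqslant j\leqslant n$ expand the identity
\[
 (\partial\varphi)(x_1,\dots,x_j,g_j,x'_{j+1},\dots,x_n')\cdot g_n^*=0 .
\]
As $g_jx'_{j+1}=x_{j+1}g_{j+1}$, the terms with indices $j$ and $j+1$ add up to $(-1)^j(\varphi_j-\varphi_{j+1})$. A term with index $i<j$ has the form $d^i\psi$ with $\norm\psi\leqslant\norm\varphi$. For $i>j$, the term with index $i+1$ has the form $d^i\psi$ with $\norm\psi\leqslant\norm\varphi$, because $x_i'x'_{i+1}=g_{i-1}^*x_ix_{i+1}g_{i+1}$ and $x_n'g_n^*=g_{n-1}^*x_n$. Thus $\varphi_j-\varphi_{j+1}=\sum_{i\neq j}d^i\psi_{ij}$ with $\norm{\psi_{ij}}\leqslant\norm\varphi$. Summing over $j$ proves the lemma.
\end{proof}

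\subsection{Cochains on alternating tuples}
Let $B=M_{n+1}(A)$, with matrix units $e_{ab}$ for $0\leqslant a,b\leqslant n$. Matrix multiplication makes $M_{n+1}(\X)$ a Banach $B$-bimodule. The \emph{amplification} of $\varphi\in C^n_b(A,\X)$ is the bounded cochain on $B$ given by
\[
 \Phi(x_1e_{a_1b_1},\dots,x_ne_{a_nb_n})=\varphi(x_1,\dots,x_n)\,e_{a_1b_1}\cdots e_{a_nb_n}.
\]
Amplification commutes with each $d^i$, so $\Phi$ is a cocycle if $\varphi$ is.

For an $n$-cochain $\beta$ on $B$ and $u\in\mathrm U(B)$ put
\[
 Z_\beta(u)=\begin{cases}\beta(u,u^*,\dots,u,u^*),&n\text{ even},\\ \beta(u,u^*,\dots,u^*,u)\cdot u^*,&n\text{ odd}.\end{cases}
\]
Let $P,F\in\mathrm U(B)$, and let $g=(P^*,F,P^*,F,\dots)$ have length $n+1$. The arguments of $\beta$ in $\beta^g(u,u^*,\dots)$ are alternately $PuF$ and $(PuF)^*$. Since $F^*u^*=(PuF)^*P$, we get for both parities of $n$
\begin{equation}\label{eq:insert}
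 Z_{\beta^g}(u)=P^*\cdot Z_\beta(PuF)\cdot P .
\end{equation}

\begin{Prop}\label{prop:criterion}
Let $\varphi\in C^n_b(A,\X)$ be a cocycle with amplification $\Phi$. Suppose that there is a bounded cochain $\beta$ on $B$ such that $\beta-\Phi$ is reducible and $Z_\beta$ is constant on $\mathrm U(B)$. Then $\varphi$ is the coboundary of a bounded cochain.
\end{Prop}
\begin{proof}
Let $\zeta$ be the value of $Z_\beta$. For every $z\in B$ we have
\begin{equation}\label{eq:exp}
 \beta(e^z,e^{-z},e^z,\dots)=\begin{cases}\zeta,&n\text{ even},\\ \zeta\cdot e^z,&n\text{ odd}.\end{cases}
\end{equation}
Indeed, take $z=i(h+wh')$ with $h,h'$ selfadjoint. Both sides are entire functions of $w$ and agree for real $w$, so they agree for $w=-i$.

Given $x_1,\dots,x_n\in A$, put $y_j=x_je_{j-1,j}$. Then $y_jy_k=0$ unless $k=j+1$. We substitute $z=\sum_jt_jy_j$ in \eqref{eq:exp} and compare the coefficients of $t_1\cdots t_n$ in the $(0,n)$ entry, regarded as cochains in $x_1,\dots,x_n$.

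On the right we get $0$ or $\zeta_{00}\cdot x_1\cdots x_n/n!$, which is reducible. On the left we get a fixed linear combination of terms $\beta(w_1,\dots,w_n)_{0n}$, where each $w_i$ is a possibly empty product of consecutive $y_j$'s and each $y_j$ is used exactly once. If some $w_i$ contains $y_jy_{j+1}$, the term depends on $x_j$ and $x_{j+1}$ only through $x_jx_{j+1}$, so it lies in the range of $d^j$. In the remaining terms $(w_1,\dots,w_n)$ is a permutation of $(y_1,\dots,y_n)$, and all of them have the coefficient $(-1)^{\lfloor n/2\rfloor}$. Therefore the cochain
\begin{equation}\label{eq:sym}
 (x_1,\dots,x_n)\mapsto\sum_{\sigma\in S_n}\beta(y_{\sigma(1)},\dots,y_{\sigma(n)})_{0n}
\end{equation}
is reducible.

Now write $\beta=\Phi+\sum_id^i\psi_i$. The contribution of $\Phi$ to \eqref{eq:sym} is $\varphi$, since only the identity permutation gives a nonzero product of matrix units. Consider the term $(d^i\psi_i)(y_{\sigma(1)},\dots,y_{\sigma(n)})_{0n}$.
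\begin{itemize}
\item For $i=0$ it vanishes unless $\sigma(1)=1$, and then it lies in the range of $d^0$.
\item For $i=n$ it vanishes unless $\sigma(n)=n$, and then it lies in the range of $d^n$.
\item For $0<i<n$ it vanishes unless $\sigma(i+1)=\sigma(i)+1$, and then it lies in the range of $d^{\sigma(i)}$.
\end{itemize}
All the $(n-1)$-cochains occurring here are bounded. Hence $\varphi$ is reducible, and Lemma \ref{lem:reducible} applies.
\end{proof}

\subsection{An estimate for random words}\label{sec:words}
Let $B$ be a unital $C^*$-algebra and $S\subset\mathrm U(B)$ a finite set with $s$ elements which contains $1$. Let $\omega=(u_1,\dots,u_L)$ be uniformly distributed on $S^L$, and put
\[
 W=u_1\cdots u_L,\qquad P_k=u_1\cdots u_{k-1},\qquad F_k=u_{k+1}\cdots u_L .
\]
For a fixed $u\in S\setminus\{1\}$ let
\[
 \chi_k=s\,(\one_{\{u_k=u\}}-\one_{\{u_k=1\}}).
\]
Then $\E\chi_k=0$, $\E|\chi_k|=2$ and $\E\chi_k^2=2s$.

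\begin{Lemma}\label{lem:bessel}
Let $\mathcal H$ be a Hilbert $B$-bimodule, and let $X\colon S^L\to\mathcal H$ satisfy $\norm{X(\omega)}\leqslant\lambda$ for all $\omega$. Then
\[
 \Bigl\lVert\frac1L\sum_{k=1}^L\E\bigl[\chi_k\,P_k^*\cdot X\cdot P_k\bigr]\Bigr\rVert\leqslant\lambda\sqrt{\frac{2s}L}.
\]
\end{Lemma}
\begin{proof}
Let $\eta\in\mathcal H$ be a unit vector and $\Theta_k=\chi_k\,P_k\cdot\eta\cdot P_k^*$. The variable $\chi_k$ has mean zero and is independent of $u_1,\dots,u_{k-1}$. So the $\Theta_k$ are pairwise orthogonal in $L^2(S^L;\mathcal H)$, and each has norm $\sqrt{2s}$. The inner product of $\eta$ with the vector in the statement has modulus
\[
 L^{-1}\Bigl|\E\Bigl\langle X,\sum_k\Theta_k\Bigr\rangle\Bigr|\leqslant L^{-1}\lambda\sqrt{2sL}.\qedhere
\]
\end{proof}

\section{Vanishing of continuous cocycles}

We begin with degree one. The following statement about groups is a noncommutative analogue of the tightness criterion of Moore and Schmidt \cite{MS}.

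\begin{Prop}\label{prop:degree-one}
Let $\pi\colon G\to\mathrm U(N)$ be a group homomorphism, and let $c\colon G\to\U$ satisfy $c(gh)=c(g)+\pi(g)c(h)$. If $c(G)$ is bounded in measure, there is a $\xi\in\U$ with $c(g)=\pi(g)\xi-\xi$ for all $g\in G$.
\end{Prop}
\begin{proof}
Fix a nonempty finite symmetric set $S\subset G$, and put
\[
 \Delta=1-\frac1{|S|}\sum_{g\in S}\pi(g)=\frac1{2|S|}\sum_{g\in S}|1-\pi(g)|^2 .
\]
Let $z_S\in N$ be the kernel projection of $\Delta$. For $g\in S$ we have $z_S\pi(g)=z_S$, and hence $z_Sc(g^{-1})=-z_Sc(g)$. So $b=|S|^{-1}\sum_{g\in S}c(g)$ satisfies $z_Sb=0$, and there is a $\xi_S\in(1-z_S)\U$ with $\Delta\xi_S=-b$. We claim that
\begin{equation}\label{eq:local}
 c(g)=\pi(g)\xi_S-\xi_S,\qquad g\in S.
\end{equation}

Let $c'(g)=(c(g)-\pi(g)\xi_S+\xi_S)q$, where $q$ is any projection for which $c'(S)\subset N$. There are such $q$ of trace arbitrarily close to $1$, so it suffices to show that $c'$ vanishes on $S$. The map $c'$ satisfies the hypotheses of the proposition, and $\sum_{g\in S}c'(g)=0$. Let $g_1,g_2,\dots$ be independent and uniform on $S$. Then $X_k=c'(g_1\cdots g_k)$ is an $N$-valued martingale with $X_0=0$ and increments
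\[
 X_{k+1}-X_k=\pi(g_1\cdots g_k)c'(g_{k+1}).
\]
In particular $\E\norm{X_L}_2^2=L\sigma^2$, where $\sigma^2=\E\norm{c'(g_1)}_2^2$.

Fix $\eps>0$ and choose $\lambda>0$ such that $\tau(\one_{(\lambda,\infty)}(|c'(g)|))\leqslant\eps$ for all $g\in G$. For $X=v|X|\in N$ define the truncation and the Huber function
\[
 T(X)=v\min(|X|,\lambda),\qquad f(X)=\Real\tau(T(X)^*X)-\tfrac12\norm{T(X)}_2^2 .
\]
Then $f(0)=0$ and $f(X)\leqslant\lambda\norm X_2$. Since $X-T(X)=v(|X|-\lambda)_+$, we have $\Real\tau((X-T(X))^*(a-T(X)))\leqslant0$ whenever $\norm a\leqslant\lambda$. For such $a$ and any $X'\in N$ it follows that
\begin{align*}
 f(X')-\Real\tau(a^*X')+\tfrac12\norm a_2^2&=\tfrac12\norm{X'-a}_2^2-\tfrac12\norm{X'-T(X')}_2^2\\
 &\geqslant\tfrac12\norm{T(X')-a}_2^2 .
\end{align*}
With $a=T(X)$ this becomes
\begin{equation}\label{eq:huber}
 f(X')\geqslant f(X)+\Real\tau(T(X)^*(X'-X))+\tfrac12\norm{T(X')-T(X)}_2^2 .
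\end{equation}

Take $X=X_k$ and $X'=X_{k+1}$. The middle term on the right has expectation zero. The projection $e=\one_{[0,\lambda]}(|X_k|)\wedge\one_{[0,\lambda]}(|X_{k+1}|)$ has trace at least $1-2\eps$, and $(T(X_{k+1})-T(X_k))e=(X_{k+1}-X_k)e$. With $\kappa=\max_{g\in S}\norm{c'(g)}$ we get
\[
 \norm{T(X_{k+1})-T(X_k)}_2^2\geqslant\norm{c'(g_{k+1})}_2^2-2\eps\kappa^2 .
\]
Summing \eqref{eq:huber} over $k$ therefore gives
\[
 \lambda\sigma\sqrt L\geqslant\E f(X_L)\geqslant\tfrac12L(\sigma^2-2\eps\kappa^2).
\]
Letting $L\to\infty$ and then $\eps\to0$ yields $\sigma=0$. This proves \eqref{eq:local}.

Now let $S\subset S'$, so that $z_{S'}\leqslant z_S$. By \eqref{eq:local}, the element $\eta=\xi_{S'}-\xi_S$ is fixed by $\pi(S)$, whence $\eta=z_S\eta$. Also $z_{S'}\eta=0$. Thus $\eta=(z_S-z_{S'})\eta$ has rank at most $\tau(z_S)-\tau(z_{S'})$. The decreasing net $\tau(z_S)$ converges, so the net $(\xi_S)$ is Cauchy in measure. Its limit is the required $\xi$.
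\end{proof}

Next we treat Banach coefficients in all degrees.

\begin{Thm}\label{thm:banach}
Let $n\geqslant1$.
\begin{enumerate}
\item[(i)] $H^n_b(A,\mathcal H)=0$ for every unital $C^*$-algebra $A$ and every Hilbert $A$-bimodule $\mathcal H$.
\item[(ii)] $H^n_b(A,L^p(M\htens M^\op))=0$ for every unital $C^*$-subalgebra $A\subset M$ and every $1\leqslant p\leqslant\infty$.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $\X$ be the coefficient module, $\varphi\in C^n_b(A,\X)$ a cocycle, and $\Phi$ its amplification to $B=M_{n+1}(A)$. We verify the hypothesis of Proposition \ref{prop:criterion}.

\emph{Step 1: norms.} In case (i), the $\ell^2$-norm of the entries makes $M_{n+1}(\mathcal H)$ a Hilbert $B$-bimodule. In case (ii), for a matrix $Y=(Y_{ab})$ over $\U$ put
\[
 |Y|=\Bigl(\sum_{a,b}Y_{ab}^*Y_{ab}\Bigr)^{1/2}\in\U,\qquad\norm Y_p=\bigl\lVert\,|Y|\,\bigr\rVert_p .
\]
If the entries are listed in one column, this is the $L^p$-norm of that column. The two actions of $B$ are then left multiplications through a $*$-homomorphism and a $*$-antihomomorphism $B\to M_{(n+1)^2}(N)$. So they are contractive for every $p$, and for $p=2$ we obtain a Hilbert $B$-bimodule. Entrywise right multiplication by a contraction in $N$ is contractive and commutes with both actions. We also have $\norm Y_1\leqslant\norm Y_p$. In both cases put $C=\norm\Phi$.

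\emph{Step 2: averaging.} Fix a finite set $S\subset\mathrm U(B)$ containing $1$. We use the notation of Subsection \ref{sec:words}, with
\[
 J=s^2,\qquad L=s^3\,4^J .
\]
Put $Y=Z_\Phi(W)$; this is a function of $\omega$ with norm at most $C$. Let $g(k)=(P_k^*,F_k,P_k^*,\dots)$. In case (i) let $r_k=1$. In case (ii), $r_k=r_k(\omega)$ will be a projection in $N$ which does not depend on the letter $u_k$; it is chosen in Step 3. Define
\[
 \beta_S=\frac1L\sum_{k=1}^L\E\bigl[\Phi^{g(k)}r_k\bigr],\qquad r_S=\frac1L\sum_{k=1}^L\E r_k .
\]
These are finite convex combinations. By Lemma \ref{lem:twist},
\begin{equation}\label{eq:average}
 \beta_S=\Phi r_S+\sum_{i=0}^nd^i\psi_{i,S},\qquad\norm{\psi_{i,S}}\leqslant nC .
\end{equation}
The triple $(P_k,F_k,r_k)$ is independent of $u_k$, and $W=P_ku_kF_k$. Hence \eqref{eq:insert} gives, for $u\in S\setminus\{1\}$,
\begin{equation}\label{eq:difference}
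 Z_{\beta_S}(u)-Z_{\beta_S}(1)=\frac1L\sum_{k=1}^L\E\bigl[\chi_k\,P_k^*\cdot(Yr_k)\cdot P_k\bigr].
\end{equation}
In case (i), Lemma \ref{lem:bessel} shows that the norm of \eqref{eq:difference} is at most $\sqrt2\,C/s$.

\emph{Step 3: truncation in case \textup{(ii)}.} For $t\geqslant0$ we have $\sum_{j=1}^J2^j\one_{(2^j,\infty)}(t)\leqslant2t$. Since $\E\norm Y_1\leqslant C$, there is a $\lambda\in\{2,4,\dots,2^J\}$ for which the projections $e(\omega)=\one_{(\lambda,\infty)}(|Y(\omega)|)$ satisfy
\[
 \lambda\,\E\tau(e)\leqslant2C/J .
\]
Let $\omega^{k,v}$ be the word obtained from $\omega$ by replacing its $k$-th letter with $v$, and put
\[
 r_k(\omega)=1-\bigvee_{v\in S}e(\omega^{k,v}).
\]
This projection does not depend on $u_k$, and $r_k\leqslant1-e$. Moreover $\E\tau(1-r_k)\leqslant s\,\E\tau(e)$, so
\begin{equation}\label{eq:weights}
 \lambda\,\E\tau(1-r_k)\leqslant2C/s,\qquad\tau(1-r_S)\leqslant C/s .
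\end{equation}

The function $X=Y(1-e)$ satisfies $|X|\leqslant\lambda$ and
\[
 Yr_k=Xr_k=X-X(1-r_k).
\]
Insert this in \eqref{eq:difference}. By Lemma \ref{lem:bessel}, the contribution of $X$ has $L^2$-norm, and hence $L^1$-norm, at most $2^J\sqrt{2s/L}=\sqrt2/s$. For the other term, $|X(1-r_k)|\leqslant\lambda(1-r_k)$, and $\chi_k$ is independent of $r_k$. Therefore
\[
 \E\bigl[|\chi_k|\,\norm{X(1-r_k)}_1\bigr]\leqslant2\lambda\,\E\tau(1-r_k)\leqslant4C/s .
\]
Altogether,
\begin{equation}\label{eq:small}
 \norm{Z_{\beta_S}(u)-Z_{\beta_S}(1)}_1\leqslant(\sqrt2+4C)/s,\qquad u\in S.
\end{equation}

\emph{Step 4: passage to the limit.} Order the sets $S$ by inclusion and fix an ultrafilter containing all tails. Along it $s\to\infty$, and every unitary eventually belongs to $S$. We define a limit operation $\Lim$ on bounded nets in $\X$. In case (i), and in case (ii) with $p>1$, it is the weak-$*$ limit along the ultrafilter. For $p=1$ we take the weak-$*$ limit in $L^1(N)^{**}=N^*$ and then its normal part. Taking the normal part is a contractive $N$-bimodule projection $N^*\to L^1(N)$ \cite[Theorem III.2.14]{Tak}. In every case $\Lim$ is linear and contractive and commutes with the actions of $A$. It agrees with the limit of any bounded net which converges in the norm of $\mathcal H$, respectively of $L^1(N)$.

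Apply $\Lim$ entrywise to the values of $\beta_S$ and $\psi_{i,S}$. This gives bounded cochains $\beta$ and $\psi_i$. In case (ii) we have $0\leqslant r_S\leqslant1$ and $\tau(1-r_S)\to0$ by \eqref{eq:weights}, so $\Phi r_S\to\Phi$ pointwise in $L^1$-norm. Thus in both cases \eqref{eq:average} yields $\beta=\Phi+\sum_id^i\psi_i$. By the last sentence of Step 2, respectively by \eqref{eq:small}, $Z_\beta(u)=Z_\beta(1)$ for all $u\in\mathrm U(B)$. Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\begin{Rem}
Let $\varphi\colon M^n\to M$ be a bounded cocycle, and run the proof of (i) with $\mathcal H=L^2(M)$. By Lemma \ref{lem:twist}, the cochains $\psi_{i,S}$ are also uniformly bounded in the operator norm, and so are their weak limits. Proposition \ref{prop:criterion} then applies with $\X=M$ and gives $H^n_b(M,M)=0$. This is a short proof of the tracial case of the theorem of \cite{OAI}.
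\end{Rem}

We can now prove the main result.

\begin{Thm}\label{thm:main}
Let $M$ be a von Neumann algebra with a faithful normal tracial state, let $\U$ be the algebra of operators affiliated with $M\htens M^\op$, and let $A\subset M$ be a unital $C^*$-subalgebra.
\begin{enumerate}
\item[(i)] Every derivation $A\to\U$ which is continuous from the norm topology to the measure topology is inner. In particular, such derivations are exactly the projectively continuous $1$-cocycles.
\item[(ii)] Every projectively continuous cocycle $A^n\to\U$, $n\geqslant1$, is the coboundary of a projectively continuous cochain:
\[
 H^n_c(A,\U)=0\qquad\text{for all }n\geqslant1.
\]
\end{enumerate}
\end{Thm}
\begin{proof}
(i) Let $\delta$ be such a derivation. For $u\in\mathrm U(A)$ put $\pi(u)=u\otimes(u^*)^\op$ and $c(u)=\delta(u)\cdot u^*$. Then $c(uv)=c(u)+\pi(u)c(v)$. The range of $c$ is bounded in measure, since $\delta$ is continuous and $|c(u)|=|\delta(u)|$. Proposition \ref{prop:degree-one} gives a $\xi\in\U$ with $\delta(u)=u\cdot\xi-\xi\cdot u$ for all unitaries $u$, and these span $A$. For the second assertion, inner derivations are projectively continuous by Lemma \ref{lem:factor}, and projective continuity implies norm--measure continuity.

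(ii) Let $\varphi$ be a projectively continuous cocycle. By Lemma \ref{lem:factor} there are projections $q'_j$ with $\tau(q_j')\geqslant1-2^{-j}$ and $\varphi q_j'\in C^n_b(A,L^1(N))$. The projections $q_j=\bigwedge_{l\geqslant j}q'_l$ increase to $1$. Put $q_0=0$ and $f_j=q_j-q_{j-1}$.

Each $\varphi f_j$ is a bounded $L^1(N)$-valued cocycle. By Theorem \ref{thm:banach}(ii), $\varphi f_j=\partial\psi_j$ for some $\psi_j\in C^{n-1}_b(A,L^1(N))$. Replacing $\psi_j$ with $\psi_jf_j$, we may assume that $\psi_j=\psi_jf_j$. The series $\psi=\sum_j\psi_j$ converges pointwise in measure, because any finite sum of terms with indices greater than $j$ has source projection below $1-q_j$. The cochain $\psi q_j=\psi_1+\dots+\psi_j$ is bounded with values in $L^1(N)$, so $\psi$ is projectively continuous by Lemma \ref{lem:factor}. Finally $(\partial\psi)q_j=\varphi q_j$ for all $j$, whence $\partial\psi=\varphi$.
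\end{proof}

In particular, the free group factors, like all other II$_1$-factors, have no continuous $L^2$-cohomology in any positive degree. In degree $n\geqslant2$ the proof uses projective continuity through Lemma \ref{lem:factor}, which makes the averages in Theorem \ref{thm:banach} available. Convex hulls of sets which are bounded in measure need not be bounded, so the argument leaves the following question open.

\subsection*{Question}
Let $M$ be a II$_1$-factor and $n\geqslant2$. Does every cocycle $M^n\to\U$ which is jointly continuous from the norm topology to the measure topology have a jointly continuous primitive?

\end{document}
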